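\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\chif}{\chi^*_{\mathrm{maj}}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\title{Fractional majority coloring of digraphs:\\a universal bound below $10/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The fractional majority coloring number of a digraph is the least total weight of a fractional cover of its vertices by sets in which no member has more than half of its outneighbors. We prove that this number is less than $3.331$ for every finite loopless digraph. The best previous bound, due to Ben-Ameur and Maddaloni, was $523/140\approx3.736$, and the directed triangle has value $3$. We use one simultaneous round of recoloring against the local majority, followed by thinning and deletion. The method also gives the bound $2+\sqrt2<3.415$ for arc-weighted digraphs, and more generally when the majorities at each vertex are replaced by an arbitrary intersecting family. A consequence of the main bound is a randomized $20/9$-approximation algorithm. Whether the bound $3$ always holds remains open; we verify it when all outdegrees are even.
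\end{abstract}

\section{Introduction}
In a majority coloring of a digraph, no vertex has the same color as more than half of its outneighbors. Two colors suffice for the analogous problem on undirected graphs, by a maximum cut argument. They also suffice for acyclic digraphs, but the directed triangle needs three.

Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} showed that four colors are enough for every digraph, and conjectured that the fourth is never needed. Their theorem was extended to list colorings by Anholcer, Bosek and Grytczuk~\cite{ABG}, and to other proportions by Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} and by Knox and \v{S}\'amal~\cite{KS}. Anastos, Lamaison, Steiner and Szab\'o~\cite{ALSS} confirmed the conjecture for several sparse classes, including digraphs of maximum outdegree at most four. Anastos, Cooley, Kang and Kwan~\cite{ACKK} showed that it holds with high probability in binomial random digraphs of any density.

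We study the fractional relaxation proposed in~\cite{KOSZW}. Call $S\subseteq V(D)$ \emph{majority-stable} if $|N_D^+(v)\cap S|\le d_D^+(v)/2$ for all $v\in S$, and let $\mathcal S(D)$ be the family of these sets. The \emph{fractional majority coloring number} is
\begin{equation}\label{eq:lp}
\chif(D)=\min\Bigl\{\sum_{S\in\mathcal S(D)}w_S:\ w_S\ge0,\quad \sum_{S\ni v}w_S\ge1\ \text{for all }v\in V(D)\Bigr\}.
\end{equation}
The four-color theorem of~\cite{KOSZW} gives $\chif(D)\le4$, and the conjecture would give the optimal bound $\chif(D)\le3$. Anastos et al.~\cite{ALSS} obtained $3.9602$. Recently Ben-Ameur and Maddaloni~\cite{BM} lowered this to $523/140\approx3.736$ by sampling from exclusive pairs along directed cycles. They also obtained the bounds $3.430$ for digraphs with a cycle factor, $3.324$ for tournaments, and $3.287$ for digraphs with an even cycle factor.

Like these two papers, we sample a set and delete the vertices that violate the majority condition \cite[Lemma~18]{ALSS}. Our set comes from a random two-coloring in which the vertices move toward their local minority color. Steps of this kind were used by Shearer~\cite{Shearer} and by Hirvonen, Rybicki, Schmid and Suomela~\cite{HRSS} to find large cuts in triangle-free graphs, and recoloring is also the main tool of~\cite{ACKK}. The analyses for triangle-free graphs and random digraphs draw independence from the scarcity of short cycles. The new ingredients here are a comparison between the two colors that holds in every digraph, and a random thinning of the color classes that gains in either outcome of the comparison.

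\begin{theorem}\label{thm:main}
For every finite loopless digraph $D$, we have $\chif(D)<3.331<10/3$.
\end{theorem}

Each vertex receives a random label, and becomes red or blue according to its own label and the median label of its outneighbors. Fix all labels except that of a vertex $v$. We show that either $v$ satisfies the majority condition whenever it is red, or it does so whenever it is blue. We have no control over which alternative holds, so we choose the parameters to make the two equally good.

Theorem~\ref{thm:main} also improves the bound of~\cite{BM} for digraphs with a cycle factor, and hence for regular digraphs. Their bounds for tournaments and for even cycle factors remain slightly better on those two classes.

Most of the argument uses only the fact that two majorities intersect. A family of nonempty sets is \emph{intersecting} if no two of its members are disjoint.

\begin{theorem}\label{thm:intersecting}
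Let $V$ be a finite set and, for each $v\in V$, let $\mathcal F_v$ be an intersecting family of subsets of $V\setminus\{v\}$. Call $S\subseteq V$ stable if, for each $v\in S$, no member of $\mathcal F_v$ is contained in $S$. Then $V$ has a fractional cover by stable sets of total weight at most $2+\sqrt2<3.415$.
\end{theorem}

This applies to digraphs with nonnegative arc weights, where a vertex may send at most half of its outgoing weight into its own set: let $\mathcal F_v$ consist of the subsets of $N^+(v)$ that receive more than half of that weight.

We do not reach the conjectured value $3$ in general. Section~\ref{sec:further} contains, besides the proof of Theorem~\ref{thm:intersecting}, a short proof that $\chif(D)<3$ when every outdegree is even. In Section~\ref{sec:approx} we improve the approximation ratio $2.491+\varepsilon$ of~\cite{BM} to $20/9<2.223$.

Throughout, digraphs are finite and may contain opposite arcs, but have no loops or parallel arcs. We write $V=V(D)$ and $d(v)=d_D^+(v)$. Both theorems are trivial if $|V|\le1$, so we assume $|V|\ge2$.

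\section{The random construction}\label{sec:construction}
\subsection{Random sets and odd outdegrees}\label{sec:odd}
We use the usual passage from distributions to fractional covers, as in~\cite{ALSS,BM}.

\begin{lemma}\label{lem:distribution}
Let $S$ be a random member of a family $\mathcal S$ of subsets of $V$. If $\Pp(v\in S)\ge p>0$ for all $v\in V$, then $V$ has a fractional cover by members of $\mathcal S$ of total weight $1/p$.
\end{lemma}
\begin{proof}
The weights $w_I=\Pp(S=I)/p$ sum to $1/p$, and those of the sets containing $v$ sum to $\Pp(v\in S)/p\ge1$.
\end{proof}

It suffices to prove Theorem~\ref{thm:main} when all outdegrees are odd, by a parity observation from~\cite{ALSS}. Form $D'$ from $D$ by deleting one outgoing arc at each vertex of positive even outdegree, and adding one outgoing arc at each sink. Let $S$ be majority-stable in $D'$. A vertex of $S$ with outdegree $2k>0$ in $D$ has at most $k-1$ of its $D'$-outneighbors in $S$, hence at most $k$ of its $D$-outneighbors. Sinks of $D$ impose no condition, and the other vertices are unaffected. Thus $S$ is majority-stable in $D$.

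Suppose then that all outdegrees are odd. Say that $Y\subseteq V$ \emph{blocks} $v$ if $Y$ contains more than half of the outneighbors of $v$. This relation has the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item $Y$ blocks $v$ if and only if $Y\setminus\{v\}$ blocks $v$.
\item If $Y$ blocks $v$, then so does every superset of $Y$.
\item Exactly one of $Y$ and $V\setminus Y$ blocks $v$.
\end{enumerate}
A set is \emph{stable} if it blocks none of its members. Until the end of Section~\ref{sec:general} we use only (B1)--(B3), so the results up to that point hold for every relation with these properties.

\subsection{Why recolor and then thin?}
The following informal description motivates the construction. Color the vertices red and blue uniformly at random, keep one color class, and delete the vertices that it blocks. Each vertex survives with probability $1/4$. A vertex $v$ would do better by moving to the minority color of its outneighborhood. But its outneighbors move at the same time, and the majority color may switch.

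There are two natural sets to keep after the move: a whole new color class, or only the part of it that did not change color. If the majority at $v$ persists, the first choice rewards $v$ for moving. If it switches, then neither of the two unchanged parts blocks $v$, because one lies in the old minority class and the other in the new minority class. A suitable mixture therefore gains in both cases. Real labels allow us to use several degrees of thinning, and to let a vertex react more strongly to a clearer majority.

\subsection{Sampling and deletion}\label{sec:sampling}
The construction has two parameters: a nondecreasing function $h\colon[0,1]\to[0,1]$, and the law of a random variable $\beta$ taking finitely many values in $[0,1]$.
\begin{enumerate}
\item Give the vertices independent labels $y_v$, uniform on $[0,1]$. For each $v$, put
\begin{equation}\label{eq:median}
m_v=\min\bigl\{t:\ \{u\in V:y_u\le t\}\text{ blocks }v\bigr\}.
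\end{equation}
In a digraph with odd outdegrees, this is the median label of the outneighbors of $v$.
\item Partition $V$ into the red and blue classes
\[
R=\{v:y_v\le h(m_v)\},\qquad B=\{v:y_v>h(m_v)\}.
\]
\item For $b\in[0,1]$, define the thinned classes
\[
R_b=\{v\in R:y_v\le b\},\qquad B_b=\{v\in B:y_v>1-b\}.
\]
Draw $\beta$ and toss a fair coin, independently of each other and of the labels. Let $X$ be $R_\beta$ or $B_\beta$ according to the coin.
\item Return $S=\{v\in X:X\text{ does not block }v\}$.
\end{enumerate}
The set $S$ is stable by (B2). We say that its members \emph{survive}.

\paragraph{Properties of the medians.}
By (B2) and (B3), the set $V$ blocks $v$ and the empty set does not. Hence $m_v$ is well defined and equals one of the labels. In particular, it takes any given value with probability zero. By (B1) it does not depend on $y_v$. Raising a label can only shrink the sets in~\eqref{eq:median}, so by (B2) the function $m_v$ is nondecreasing in every label.

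\paragraph{Classes that cannot block.}
If $b<m_v$, then $\{u:y_u\le b\}$ does not block $v$. If $b<1-m_v$, then $\{u:y_u\le1-b\}$ blocks $v$, so its complement does not. By (B2),
\begin{equation}\label{eq:safe}
\begin{aligned}
b<m_v\ &\Longrightarrow\ R_b\text{ does not block }v,\\
b<1-m_v\ &\Longrightarrow\ B_b\text{ does not block }v.
\end{aligned}
\end{equation}

\section{Survival probabilities}\label{sec:analysis}
We begin with the comparison between the two colors. It leads to a survival bound that depends only on the law of $m_v$. We then choose the parameters and find the worst outdegree.

\subsection{A comparison between the two colors}
The colors of the outneighbors of $v$ may be strongly correlated, and may depend on the label of $v$ itself. The next lemma shows that the latter dependence has a favorable direction.

\begin{lemma}\label{lem:comparison}
Fix a vertex $v$ and the labels of all other vertices. At least one of the following holds.
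\begin{enumerate}[label=\textup{(\alph*)}]
\item For every value of $y_v$ that makes $v$ red, $R$ does not block $v$.
\item For every value of $y_v$ that makes $v$ blue, $B$ does not block $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R(t)$ and $B(t)$ for the color classes when $y_v=t$. If both statements fail, there are $t$ and $t'$ such that $R(t)$ contains and blocks $v$, and $B(t')$ contains and blocks $v$. As $m_v$ does not depend on $y_v$, we have $t\le h(m_v)<t'$.

Raise $y_v$ from $t$ to $t'$. For $u\ne v$, the label $y_u$ is unchanged, while $m_u$, and hence $h(m_u)$, does not decrease. Thus $R(t)\setminus\{v\}\subseteq R(t')$. By (B1) and (B2), the set $R(t')$ blocks $v$. So does its complement $B(t')$, contradicting (B3).
\end{proof}

\subsection{A general survival bound}\label{sec:general}
For $m,x\in[0,1]$, define
\begin{equation}\label{eq:F}
F(m,x)=\E\bigl[\min(\beta,x)\bigr]+\E\bigl[\min(\beta,1-x)\,\ind{\beta<1-m}\bigr],
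\end{equation}
and put
\begin{equation}\label{eq:W}
W(m)=\min\bigl\{F(m,h(m)),\ F(1-m,1-h(m))\bigr\}.
\end{equation}

\begin{lemma}[Survival after recoloring]\label{lem:survival}
In the construction of Section~\ref{sec:sampling}, every vertex $v$ satisfies
\[
\Pp(v\in S)\ge\tfrac12\,\E\,W(m_v).
\]
\end{lemma}
\begin{proof}
Condition on the labels of all vertices other than $v$. This fixes $m=m_v$ and $x=h(m)$, and leaves $y_v$ uniform on $[0,1]$. For each $b$, the conditional probabilities of $v\in R_b$ and $v\in B_b$ are
\[
\Pp\bigl(y_v\le\min(b,x)\bigr)=\min(b,x),\qquad
\Pp\bigl(y_v>\max(1-b,x)\bigr)=\min(b,1-x).
\]

Suppose that Lemma~\ref{lem:comparison}(a) holds. If $v\in R_b$, then $R$ does not block $v$, and neither does its subset $R_b$. So $v$ survives whenever $X=R_\beta$ and $v\in X$. By~\eqref{eq:safe}, it also survives whenever $X=B_\beta$, $v\in X$ and $\beta<1-m$. Averaging over $\beta$ and the coin, the conditional survival probability is at least $F(m,x)/2$.

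Suppose that (b) holds. Now $v$ survives whenever $X=B_\beta$ and $v\in X$. By~\eqref{eq:safe}, it also survives whenever $X=R_\beta$, $v\in X$ and $\beta<m$. The conditional survival probability is at least
\[
\tfrac12\,\E\bigl[\min(\beta,1-x)\bigr]+\tfrac12\,\E\bigl[\min(\beta,x)\,\ind{\beta<m}\bigr]=\tfrac12F(1-m,1-x).
\]
In both cases it is at least $W(m)/2$. Taking the expectation over the other labels proves the lemma.
\end{proof}

\subsection{Choosing the parameters}\label{sec:parameters}
For the rest of this section, $D$ is a digraph with odd outdegrees. We take
\begin{equation}\label{eq:beta}
\Pp\bigl(\beta=\tfrac7{15}\bigr)=\tfrac12,\qquad
\Pp\bigl(\beta=\tfrac23\bigr)=\Pp\bigl(\beta=\tfrac34\bigr)=\Pp(\beta=1)=\tfrac16,
\end{equation}
and let $h$ be the following nondecreasing step function:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
m&[0,\frac14)&[\frac14,\frac13)&[\frac13,\frac7{15})&[\frac7{15},\frac8{15})&[\frac8{15},\frac23)&[\frac23,\frac34)&[\frac34,1]\\
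\hline
h(m)&\frac17&\frac14&\frac13&\frac12&\frac23&\frac34&\frac67
\end{array}
\]
These values make the two terms in~\eqref{eq:W} equal away from the breakpoints. As in~\cite{BM}, write $\Phi_d(t)=\Pp(\Bin(d,t)>d/2)$.

\begin{lemma}\label{lem:formula}
With these parameters, a vertex of odd outdegree $d$ survives with probability at least
\begin{equation}\label{eq:Ld}
L_d:=\frac{43}{120}-\frac3{20}\,\Phi_d\Bigl(\frac7{15}\Bigr)+\frac1{36}\,\Phi_d\Bigl(\frac13\Bigr)+\frac1{56}\,\Phi_d\Bigl(\frac14\Bigr).
\end{equation}
\end{lemma}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{@{}ccccc@{}}
\toprule
Range of $m$&$x=h(m)$&$F(m,x)$&$F(1-m,1-x)$&$W(m)$\\
\midrule
$(0,\frac14)$&$\frac17$&$\frac17+(\frac7{30}+\frac19+\frac18)$&$(\frac7{30}+\frac19+\frac18+\frac17)+0$&$\frac{1543}{2520}$\\
$(\frac14,\frac13)$&$\frac14$&$\frac14+(\frac7{30}+\frac19)$&$(\frac7{30}+\frac19+\frac18+\frac18)+0$&$\frac{107}{180}$\\
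$(\frac13,\frac7{15})$&$\frac13$&$\frac13+\frac7{30}$&$(\frac7{30}+\frac19+\frac19+\frac19)+0$&$\frac{17}{30}$\\
$(\frac7{15},\frac12)$&$\frac12$&$(\frac7{30}+\frac14)+\frac7{30}$&$(\frac7{30}+\frac14)+\frac7{30}$&$\frac{43}{60}$\\
\bottomrule
\end{tabular}
\caption{The function $W$ below $1/2$. Each value of $F$ is displayed as the sum of the two expectations in~\eqref{eq:F}.}
\label{tab:W}
\end{table}

\begin{proof}
Substituting~\eqref{eq:beta} into~\eqref{eq:F} gives Table~\ref{tab:W}. The consecutive differences in its last column are
\[
\frac{1543}{2520}-\frac{107}{180}=\frac1{56},\qquad
\frac{107}{180}-\frac{17}{30}=\frac1{36},\qquad
\frac{17}{30}-\frac{43}{60}=-\frac3{20}.
\]
Hence, for all but finitely many $m\in[0,1/2]$,
\begin{equation}\label{eq:Wsteps}
W(m)=\frac{43}{60}-\frac3{20}\,\ind{m\le7/15}+\frac1{36}\,\ind{m\le1/3}+\frac1{56}\,\ind{m\le1/4}.
\end{equation}
Outside a finite set we have $h(1-m)=1-h(m)$, and therefore $W(1-m)=W(m)$. The median $m_v$ of $d$ independent uniform labels is symmetric about $1/2$. So Lemma~\ref{lem:survival} gives
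\[
\Pp(v\in S)\ge\E\bigl[W(m_v)\,\ind{m_v\le1/2}\bigr].
\]
Finally, $m_v\le t$ exactly when more than half of these $d$ labels are at most $t$. Thus $\Pp(m_v\le t)=\Phi_d(t)$, with $\Phi_d(1/2)=1/2$, and~\eqref{eq:Wsteps} yields~\eqref{eq:Ld}.
\end{proof}

\subsection{Minimizing over all outdegrees}
We use a classical identity, on which the degree comparison in~\cite{BM} is also based:
\begin{equation}\label{eq:binomial}
\Phi_{2k+1}(t)-\Phi_{2k+3}(t)=\binom{2k+1}{k}\bigl(t(1-t)\bigr)^{k+1}(1-2t)\qquad(k\ge0).
\end{equation}
To see it, append two trials to a sequence of $2k+1$ trials with $Y$ successes. A majority is lost when $Y=k+1$ and both new trials fail, and is gained when $Y=k$ and both succeed. The left side is therefore $\Pp(Y=k+1)(1-t)^2-\Pp(Y=k)t^2$, which factors as stated.

\begin{lemma}\label{lem:minimum}
For every odd $d\ge1$, we have $L_d\ge L_7>0.300225$.
\end{lemma}
\begin{proof}
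Applying~\eqref{eq:binomial} to the three tails in~\eqref{eq:Ld} gives
\begin{align*}
L_{2k+3}-L_{2k+1}
&=\binom{2k+1}{k}\left[\frac1{100}\Bigl(\frac{56}{225}\Bigr)^{k+1}-\frac1{108}\Bigl(\frac29\Bigr)^{k+1}-\frac1{112}\Bigl(\frac3{16}\Bigr)^{k+1}\right]\\
&=\binom{2k+1}{k}\Bigl(\frac{56}{225}\Bigr)^{k+1}\Bigl(\frac1{100}-c_k\Bigr),
\end{align*}
where
\[
c_k=\frac1{108}\Bigl(\frac{25}{28}\Bigr)^{k+1}+\frac1{112}\Bigl(\frac{675}{896}\Bigr)^{k+1}.
\]
The sequence $(c_k)$ is decreasing, and
\[
c_2>\frac{0.70}{108}+\frac{0.42}{112}>\frac1{100},\qquad
c_3<\frac{0.64}{108}+\frac{0.34}{112}<\frac1{100}.
\]
It follows that $L_1>L_3>L_5>L_7$ and $L_7<L_9<L_{11}<\cdots$.

From $\Phi_7(t)=35t^4(1-t)^3+21t^5(1-t)^2+7t^6(1-t)+t^7$ we obtain
\begin{gather*}
\Phi_7\Bigl(\frac7{15}\Bigr)=\frac{73026415}{170859375}<0.4275,\\
\Phi_7\Bigl(\frac13\Bigr)=\frac{379}{2187}>0.1728,\qquad
\Phi_7\Bigl(\frac14\Bigr)=\frac{289}{4096}>0.07.
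\end{gather*}
Hence $L_7>0.3583-0.064125+0.0048+0.00125=0.300225$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $D$ by the digraph $D'$ of Section~\ref{sec:odd}, and run the construction with the parameters of Section~\ref{sec:parameters}. The resulting set $S$ is majority-stable in $D'$, hence in $D$. By Lemmas~\ref{lem:formula} and~\ref{lem:minimum},
\begin{equation}\label{eq:marginal}
\Pp(v\in S)>0.300225\qquad\text{for every }v\in V.
\end{equation}
Lemma~\ref{lem:distribution} gives $\chif(D)\le1/0.300225<3.331$.
\end{proof}

\section{Intersecting families and even outdegrees}\label{sec:further}
For a general intersecting family we do not know the law of $m_v$. We therefore choose parameters that make $W$ constant.

\begin{proof}[Proof of Theorem~\ref{thm:intersecting}]
Enlarging $\mathcal F_v$ only makes stability more restrictive, so we may assume that $\mathcal F_v$ is a maximal intersecting family of subsets of the nonempty set $U=V\setminus\{v\}$. By maximality, it contains $U$ and is closed under taking supersets within $U$. If $A\subseteq U$ is not in $\mathcal F_v$, then some member of $\mathcal F_v$ is disjoint from $A$, so $U\setminus A\in\mathcal F_v$. Thus $\mathcal F_v$ contains exactly one of $A$ and $U\setminus A$, for every $A\subseteq U$. Declare that $Y$ blocks $v$ if $Y\setminus\{v\}\in\mathcal F_v$. Then (B1)--(B3) hold, and the two meanings of stability agree.

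Put $\eta=1-1/\sqrt2<1/2$, and take
\[
\Pp\bigl(\beta=\tfrac12\bigr)=2\eta,\qquad\Pp(\beta=1)=1-2\eta,\qquad
h(m)=\begin{cases}\eta,&m<1/2,\\1-\eta,&m\ge1/2.\end{cases}
\]
Note that $(1-2\eta)(1-\eta)=(\sqrt2-1)/\sqrt2=\eta$. For $m<1/2$, it follows that
\[
F(m,\eta)=\eta+2\eta\cdot\tfrac12=2\eta,\qquad
F(1-m,1-\eta)=2\eta\cdot\tfrac12+(1-2\eta)(1-\eta)=2\eta.
\]
For $m>1/2$ the two terms of~\eqref{eq:W} exchange roles. So $W(m)=2\eta$ for all $m\ne1/2$, and every vertex survives with probability at least $\eta$ by Lemma~\ref{lem:survival}. Since $1/\eta=2+\sqrt2$, Lemma~\ref{lem:distribution} completes the proof.
\end{proof}

\paragraph{Even outdegrees.}
The reduction of Section~\ref{sec:odd} gives up the ties allowed at vertices of even outdegree. When all outdegrees are even, these ties bring the independent sampling of~\cite{KOSZW,ALSS} just below the conjectured bound.

\begin{proposition}\label{prop:even}
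If every outdegree of $D$ is even, then $\chif(D)<3$.
\end{proposition}
\begin{proof}
Select each vertex independently with probability $t=3/7$, and delete the selected vertices that have more than half of their outneighbors selected. The remaining set is majority-stable, and contains a vertex of outdegree $2k$ with probability $t(1-\Phi_{2k}(t))$. For $Y\sim\Bin(2k,t)$, the argument used for~\eqref{eq:binomial} gives
\begin{align*}
\Phi_{2k+2}(t)-\Phi_{2k}(t)&=\Pp(Y=k)t^2-\Pp(Y=k+1)(1-t)^2\\
&=\binom{2k}{k}t^{k+1}(1-t)^k\,\frac{3-k}{7(k+1)}.
\end{align*}
Hence $\Phi_{2k}(t)\le\Phi_6(t)=26001/117649<2/9$ for all $k\ge0$. Each vertex therefore remains with probability greater than $\frac37\cdot\frac79=\frac13$, and Lemma~\ref{lem:distribution} applies.
\end{proof}

\section{Approximation algorithms}\label{sec:approx}
Ben-Ameur and Maddaloni~\cite[Section~5]{BM} proved that $\chif(D)\ge3/2$ whenever $D$ has an arc, and turned their sampler into an approximation algorithm by drawing batches of samples. We apply their procedure to our distribution.

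\begin{corollary}\label{cor:approx}
A fractional majority coloring of total weight at most $\frac{20}9\chif(D)$ can be found by a randomized algorithm in expected polynomial time.
\end{corollary}
\begin{proof}
If $D$ has no arc, it is optimal to give $V$ weight one. Otherwise we use the set $S$ from the proof of Theorem~\ref{thm:main}. The values of $\beta$, and the values and breakpoints of $h$, are multiples of $1/420$. So $S$ is almost surely determined by $\beta$, the coin and the integers $\lceil420y_v\rceil$, and it can be sampled in expected polynomial time.

Let $n=|V|$ and $N=\lceil\frac12\cdot5000^2\ln(2n)\rceil$, and draw $N$ independent copies of $S$. By~\eqref{eq:marginal}, each copy contains a given vertex with probability at least $\frac3{10}+\frac1{5000}$. By Hoeffding's inequality, that vertex lies in fewer than $3N/10$ copies with probability at most $\exp(-2N/5000^2)\le1/(2n)$. Thus, with probability at least $1/2$, every vertex lies in at least $3N/10$ copies. Draw batches until this happens, which takes at most two batches in expectation, and give each copy in the last batch weight $10/(3N)$. This is a fractional majority coloring of total weight $\frac{10}3=\frac{20}9\cdot\frac32\le\frac{20}9\chif(D)$.
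\end{proof}

\section{Concluding remarks}
The supremum of $\chif(D)$ over all digraphs now lies between $3$ and $3.331$, and we have not determined whether it equals $3$. By Proposition~\ref{prop:even}, a digraph of larger value would need vertices of odd outdegree.

It is natural to try a second round of recoloring, but the proof of Lemma~\ref{lem:comparison} does not extend to it. On a directed triangle $v\to u\to w\to v$, the vertex $w$ reacts against the label of $v$, and in the second round $u$ reacts against $w$. This pushes $u$ toward the color of $v$, which reverses the monotonicity that we need. An analysis of several rounds would have to account for this feedback.

Theorem~\ref{thm:intersecting} shows that most of the present improvement over $4$ does not depend on the majorities being defined by counting. We ask whether its constant $2+\sqrt2$ can also be replaced by $3$.

\end{document}
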